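\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bl}{{\bm l}}
\newcommand{\br}{{\bm r}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bD}{{\bm \Delta}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Hadroproduction of $\eta_c(1S,2S)$ beyond $k_T$-factorization:\\
multiple scattering and a unitarity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the light-front $k_T$-factorization formula for $\eta_c(1S,2S)$
production to all orders in the gluon field of the small-$x$ hadron. The full
$c\bar c$ wave function and the virtuality of the large-$x$ gluon are kept.
We prove an upper bound on the $p_T$-integrated cross section in which the
target enters only through its dipole amplitude. The bound needs no model for
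multi-gluon correlators and is optimal through the first nonlinear order.
For the Golec-Biernat--W\"usthoff disc at saturation scales relevant to LHCb,
$k_T$-factorization violates it. For Gaussian targets and a nonrelativistic
meson we prove that $k_T$-factorization overestimates the integrated yield.
In the Golec-Biernat--W\"usthoff case it contains only $8/23$ of the first
saturation correction. We also obtain the double-scattering correction to the
$p_T$ spectrum in closed form for a Coulomb tail.
\end{abstract}

\maketitle

%----------------------------
\section{Introduction}
%----------------------------

Forward $\eta_c$ production, as measured by the LHCb collaboration
\cite{LHCb}, combines a gluon with $x_1\sim10^{-2}$--$10^{-1}$ and a gluon
with $x_2\sim10^{-5}$--$10^{-4}$. Babiarz, Pasechnik, Sch\"afer and Szczurek
\cite{BPSS} described it by the $k_T$-factorization formula
\begin{equation}
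\frac{d\sigma_{k_T}}{dy\,d^2\bp}=\frac{\pi\alpha_s^2}{24}\int d^2\bq_1\,
\frac{{\cal F}(x_1,\bq_1^2)}{\bq_1^4}\,\frac{{\cal F}(x_2,\bq_2^2)}{\bq_2^4}\,
[\bq_1,\bq_2]^2\,I^2(\bq_1^2,\bq_2^2)\,.
\label{kT}
\end{equation}
Here $\bq_2=\bp-\bq_1$, $[\bq_1,\bq_2]=q_1^xq_2^y-q_1^yq_2^x$, and $N_c=3$.
The function ${\cal F}$ is the unintegrated gluon distribution (UGD), and the
form factor $I$ is computed from the light-front (LF) wave function of the
meson \cite{FF}. They inserted a nonlinearly evolved UGD into Eq.~(\ref{kT})
and proposed the low-$p_T$ region as a probe of gluon saturation. However,
Eq.~(\ref{kT}) couples only one target gluon to the $c\bar c$ pair. When
nonlinear evolution matters, repeated scattering of the pair must be
included as well.

Since then, the collinear calculation has been matched to high-energy
resummation \cite{LNO} and carried to next-to-next-to-leading order
\cite{NNLO}. The next-to-leading order BFKL impact factor is also known
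\cite{NLOIF}. All these results are linear in the target gluon density.

Multiple scattering is known to break $k_T$-factorization for quark pairs
\cite{NSZZ,BGV}. Two treatments of quarkonia are closest to ours.
Kopeliovich, Tarasov and H\"ufner \cite{KTH} studied $p_T$-integrated
$\chi_{c2}$ production with LF wave functions, and solved the color-exchange
equations to first order in the octet-to-singlet transition. Kang, Ma and
Venugopalan \cite{KMV} derived all-order cross sections, including the
${}^1S_0^{[1]}$ channel, at lowest order in the quark velocity (see also
Refs.~\cite{DKLMT,CKSV}). The singlet cross sections contain a correlator of
four Wilson lines. This correlator is not fixed by inclusive deep inelastic
scattering (DIS), and applications have to model it \cite{GLM,HL}. The recent
analysis of Ref.~\cite{HL} finds differences of about $40\%$ between common
models in the ${}^3P_J^{[1]}$ channels.

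In this paper we derive an all-order formula which contains Eq.~(\ref{kT})
and the nonrelativistic case of Ref.~\cite{KMV} as limits. Our main result,
Eq.~(\ref{bound}), bounds the yield in terms of the dipole amplitude for
\emph{every} four-point correlator that a target can have. To our knowledge
no such bound has been given before. We then use the standard Gaussian
correlator to determine analytically the sign and size of the error of
Eq.~(\ref{kT}).

Section~\ref{sec:form} contains the derivation of the cross section and of
the general inequalities. In Section~\ref{sec:res} we apply them to the
integrated yield and to the $p_T$ spectrum. Section~\ref{sec:concl} gives our
conclusions.

%----------------------------
\section{Formalism}
\label{sec:form}
%----------------------------

\subsection{Off-shell amplitude in the target field}

As in Ref.~\cite{BPSS}, we work at leading order in $\alpha_s$ and treat the
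meson as a color-singlet $c\bar c$ state. The large-$x$ proton is dilute. The
other hadron, the target, is an arbitrary ensemble of eikonal Wilson lines
$V(\bb)\in SU(3)$. Its average $\langle\dots\rangle$ has a positive weight and
is invariant under transverse rotations and reflections.

Let the final quark and antiquark have momenta $p_1,p_2$, with plus-momentum
fractions $z$ and $\bar z=1-z$. Before crossing the target they have
transverse momenta $\bl_1,\bl_2$, where $\bl_1+\bl_2=\bq_1$. We start from the
pair-production amplitude of Ref.~\cite{BGV}, in the form given in
Eqs.~(2.8) and (2.9) of Ref.~\cite{KMV}. The term in which the gluon splits
behind the target is a color octet and drops out. For a projectile gluon of
color $a$ the singlet part is, up to a constant,
\begin{eqnarray}
&&\int d^2\bl_1\,d^2\bb_1\,d^2\bb_2\;
e^{i(\bp_1-\bl_1)\cdot\bb_1+i(\bp_2-\bl_2)\cdot\bb_2}\;
\bar u(p_1)\,T\,v(p_2)\;\Tr[t^aU]\,,\qquad U=V^\dagger(\bb_2)V(\bb_1)\,,
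\nonumber\\
&&T=\frac{\gamma^+(\hat l_1+m_c)\gamma^-(-\hat l_2+m_c)\gamma^+}
{2p^+\,[\bar z(\bl_1^2+m_c^2)+z(\bl_2^2+m_c^2)]}
=\frac{\gamma^+(\hat l_1+m_c)(\hat l_2+m_c)}{p^+(\bl^2+\varepsilon^2)}\,.
\label{BGV}
\end{eqnarray}
A hat denotes contraction with Dirac matrices, and only the transverse parts
of $l_{1,2}$ contribute. We use the notation
\begin{equation}
\bl=\bar z\bl_1-z\bl_2\,,\quad \bk=\bar z\bp_1-z\bp_2\,,\quad
\bD=\bk-\bl\,,\quad \varepsilon^2=m_c^2+z\bar z\,\bq_1^2\,.
\end{equation}

The pseudoscalar LF wave function, including the Melosh rotation, is
proportional to $\bar u(p_1)\gamma_5v(p_2)\,\psi(z,\bk)$. It is integrated with
the measure $dz\,d^2\bk/(16\pi^3z\bar z)$ \cite{FF}. The radial function
$\psi$ is real, independent of the direction of $\bk$, and symmetric under
$z\leftrightarrow\bar z$. In the helicity sum, exactly one of the on-shell
momenta must supply a matrix $\gamma^-$. The two possibilities give
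\begin{eqnarray}
(\bl^2+\varepsilon^2)\,\Tr[\gamma_5(\hat p_1+m_c)T(\hat p_2-m_c)]
&\propto& m_c\big\{z\big([\bq_1,\bp_2]-[\bl_1,\bl_2]\big)
+\bar z\big([\bp_1,\bq_1]-[\bl_1,\bl_2]\big)\big\}\nonumber\\
&=&m_c\,[\bD,\bq_1]\,,
\end{eqnarray}
with a purely numerical coefficient. The analogous photon--$\eta_c$ overlap
occurs in exclusive production by odderon exchange \cite{DS}. The wave
function therefore enters only through
\begin{equation}
\tilde\Phi(z,\bD)=\frac{m_c}{4\pi^3z\bar z}\int
\frac{d^2\bk\;\psi(z,\bk)}{(\bk-\bD)^2+\varepsilon^2}
\equiv\int d^2\br\,e^{i\bD\cdot\br}\,\Phi(z,r)\,.
\end{equation}
Explicitly, $\Phi=m_c\,\psi(z,r)K_0(\varepsilon r)/(2\pi^2z\bar z)$, where
$\psi(z,r)=\int d^2\bk\,e^{i\bk\cdot\br}\psi(z,\bk)/(2\pi)^2$. We leave the
dependence of $\Phi$ on $\bq_1^2$ implicit.

We now set $\bb_1=\bb+\bar z\br$ and $\bb_2=\bb-z\br$. The phase in
Eq.~(\ref{BGV}) becomes $\bq_2\cdot\bb+\bD\cdot\br$, and the $\bD$ integral
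produces a gradient of $\Phi$. The meson amplitude is thus proportional to
$[\bq_1,\tilde{\bm{\mathcal E}}^a(\bq_2)]$, where
\begin{equation}
{\cal E}^a_j(\bb)=2i\int dz\,d^2\br\;\partial_j\Phi(z,r)\,\Tr[t^aU]\,,\qquad
\tilde{\cal E}^a_j(\bq)=\int d^2\bb\,e^{i\bq\cdot\bb}\,{\cal E}^a_j(\bb)\,.
\label{field}
\end{equation}
The substitution $(z,\br)\to(\bar z,-\br)$ takes $U$ into $U^\dagger$ and
reverses $\partial_j\Phi$. Hence only the imaginary part of the trace
contributes:
\begin{equation}
{\cal E}^a_j(\bb)=-\int dz\,d^2\br\;\partial_j\Phi\;\beta^a\,,\qquad
\beta^a=2\,{\rm Im}\,\Tr[t^aU]\,.
\label{beta}
\end{equation}

\subsection{Normalization and cross section}

Averaging over the projectile and integrating over its impact parameter gives
its UGD, with the same $\bq_1$ and color in the amplitude and its conjugate
\cite{BGV,KMV}. The remaining constant does not depend on $V$, so the
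one-gluon limit fixes it. For $V=1+i\chi^at^a$, Eq.~(\ref{field}) gives
\begin{equation}
\tilde{\cal E}^a_j(\bq)=-iq_j\,I(\bq_1^2,\bq^2)\,\tilde\chi^a(\bq)\,,\qquad
I=\int dz\,\big[\bar z\,\tilde\Phi(z,\bar z\bq)+z\,\tilde\Phi(z,-z\bq)\big]\,.
\label{I}
\end{equation}
This is exactly the form factor of Ref.~\cite{BPSS}. We define the dipole
amplitude $N$ and the target UGD by
\begin{equation}
N(\br,\bb)=1-\tfrac13\langle{\rm Re}\,\Tr\,U\rangle\,,\qquad
2\int d^2\bb\,N=\frac{4\pi\alpha_s}{3}\int\frac{d^2\bq}{\bq^4}\,
{\cal F}(x_2,\bq^2)\,(1-e^{i\bq\cdot\br})\,.
\label{dip}
\end{equation}
Below, ``$k_T$-factorization'' means Eq.~(\ref{kT}) with this UGD, which is
the one governed by the Balitsky--Kovchegov equation. For a weak field,
Eq.~(\ref{dip}) implies
$\langle\tilde\chi^a\tilde\chi^{a*}\rangle=16\pi^3\alpha_s{\cal F}/\bq^4$.
We therefore introduce two non-negative structure functions by
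\begin{equation}
W_{ij}(\bq)=\frac{{\rm Re}\,\langle\tilde{\cal E}^a_i(\bq)\,
\tilde{\cal E}^{a*}_j(\bq)\rangle}{16\pi^3\alpha_s}
=\frac{q_iq_j}{\bq^2}\,W_\parallel
+\Big(\delta_{ij}-\frac{q_iq_j}{\bq^2}\Big)W_\perp\,.
\end{equation}
With $\phi$ the angle between $\bq_1$ and $\bq_2$, the cross section to all
orders in the target field is
\begin{equation}
\frac{d\sigma}{dy\,d^2\bp}=\frac{\pi\alpha_s^2}{24}\int\frac{d^2\bq_1}{\bq_1^2}\,
{\cal F}(x_1,\bq_1^2)\,\Big[W_\parallel(\bq_2)\sin^2\phi
+W_\perp(\bq_2)\cos^2\phi\Big]\,.
\label{master}
\end{equation}

Three limits connect Eq.~(\ref{master}) with earlier work.
\begin{enumerate}
\item For one-gluon exchange, $W_\parallel=I^2{\cal F}/\bq^2$ and $W_\perp=0$.
This is Eq.~(\ref{kT}).
\item In the nonrelativistic limit, $\Phi\propto\delta(z-\frac12)K_0(\varepsilon r)$.
This is the ${}^1S_0^{[1]}$ projection of Ref.~\cite{KMV}.
\item If $V$ varies slowly over the range of $\Phi$, then
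${\cal E}^a_j\propto\Tr[t^aV^\dagger\partial_jV]$. The combinations
$W_\parallel\pm W_\perp$ become proportional to the unpolarized and linearly
polarized Weizs\"acker--Williams distributions. This structure is known for
pointlike color singlets \cite{point}.
\end{enumerate}

Whenever we integrate over $\bp$, we hold $x_{1,2}$ and the scales fixed at a
typical transverse mass. Parseval's identity then gives
\begin{equation}
\frac{d\sigma}{dy}=\frac{\pi\alpha_s^2}{48}\int\frac{d^2\bq_1}{\bq_1^2}\,
{\cal F}(x_1,\bq_1^2)\,\overline W\,,\qquad
\overline W=\int d^2\bq\,(W_\parallel+W_\perp)
=\frac{\|{\cal E}\|^2}{4\pi\alpha_s}\,.
\label{int}
\end{equation}
Here $\|{\cal E}\|^2=\int d^2\bb\,\langle{\cal E}^a_j{\cal E}^a_j\rangle$.

\subsection{Unitarity bound}

For a single target configuration we write $\Tr\,U=3(1-n+io)$, so that
$\langle n\rangle=N$. With $K=(U-U^\dagger)/2i$, the Fierz identity gives
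$\beta^a\beta^a=2\,\Tr K^2-\frac23(\Tr K)^2$. In $SU(3)$ one has
$\Tr\,U^2=(\Tr\,U)^2-2\,\Tr\,U^\dagger$. It follows that
$2\,\Tr K^2=12n-9n^2+9o^2$, while $\Tr K=3o$. Thus
\begin{equation}
\beta^a\beta^a=12n-9n^2+3o^2\,.
\end{equation}
Group theory limits the odderon amplitude $o$ \cite{odd}, and we need only a
simple form of this constraint. The eigenphases $\theta_k$ of $U$ can be
chosen to sum to zero. Then $3o=-4\prod_k\sin(\theta_k/2)$ and
$3n=2\sum_k\sin^2(\theta_k/2)$. The inequality between the arithmetic and
geometric means yields $o^2\le\frac29n^3$. Hence
\begin{equation}
\beta^a\beta^a\le6\,h(n)\,,\qquad h(n)=2n-\tfrac32n^2+\tfrac19n^3\,.
\end{equation}
The function $h$ is concave for $n\le2$, which covers all possible values.
Jensen's inequality therefore eliminates all target fluctuations:
\begin{equation}
\int d^2\bb\,\langle\beta^a\beta^a\rangle\le6\,\Sigma(r)\,,\qquad
\Sigma(r)=\int d^2\bb\,\Big[2N-\tfrac32N^2+\tfrac19N^3\Big]\,.
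\label{Sigma}
\end{equation}

Since $\partial_j\Phi=(r_j/r)\,\partial_r\Phi$, Eq.~(\ref{beta}) contains only
the first harmonic of $\beta^a$ in the azimuth $\varphi$ of $\br$. For
$c^a_j=\int(d\varphi/2\pi)\,(r_j/r)\,\beta^a$, Bessel's inequality reads
$c^a_jc^a_j\le\frac12\int(d\varphi/2\pi)\,\beta^a\beta^a$. Consequently
$\|c\|^2\le3\Sigma(r)$ for every $z$ and $r$. The triangle inequality gives
$\|{\cal E}\|\le\int dz\,d^2\br\,|\partial_r\Phi|\,\|c\|$. Inserting this into
Eq.~(\ref{int}), we arrive at our main result:
\begin{equation}
\frac{d\sigma}{dy}\;\le\;\frac{\alpha_s}{64}\int\frac{d^2\bq_1}{\bq_1^2}\,
{\cal F}(x_1,\bq_1^2)\,
\bigg[\int dz\,d^2\br\;|\partial_r\Phi(z,r)|\,\sqrt{\Sigma(r)}\,\bigg]^2 .
\label{bound}
\end{equation}
It holds for both $\eta_c(1S)$ and $\eta_c(2S)$, for protons and nuclei, and
separately for each $\bq_1^2$.

The coefficients $2$ and $\frac32$ in $\Sigma$ cannot be improved. To see
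this, let $\Phi$ decrease with $r$ and take the homogeneous field
$V=\exp[i\kappa(b_xt^3+b_yt^8)]$, averaged over orientations. All quantities
are counted per unit area. The eigenphases of $U$ are
$\theta_k=\vartheta\cos\varphi_k$, with $\vartheta=\kappa r/\sqrt3$ and
$\varphi_k=\varphi-\pi/6-2\pi k/3$. Therefore
\begin{equation}
\sin\theta_k=2J_1(\vartheta)\cos\varphi_k-2J_3(\vartheta)\cos3\varphi_k
+O(\vartheta^5)\,,\qquad n=1-J_0(\vartheta)+O(\vartheta^6)\,.
\end{equation}
The third harmonic is independent of $k$ and drops out of $\beta^a$. The
direction of $c^a_j$ is independent of $z$ and $r$, and $o^2=O(\vartheta^6)$.
Each inequality above is then an equality up to relative order
$\vartheta^4\sim N^2$.

\subsection{Gaussian targets}

Sharper statements follow for a homogeneous Gaussian target of large area
$S_\perp$. It is specified by
\begin{equation}
N=1-e^{-\Gamma(r)}\,,\qquad
\Gamma(r)=\int d^2\bk\,\gamma(k)\,(1-e^{i\bk\cdot\br})\,,\qquad\gamma\ge0\,.
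\end{equation}
Primes will refer to the conjugate amplitude. We define
\begin{eqnarray}
A&=&\Gamma(r)+\Gamma(r')\,,\qquad
B=\Gamma(\bb_1-\bb_1')+\Gamma(\bb_2-\bb_2')\,,\nonumber\\
C&=&\Gamma(\bb_1-\bb_2')+\Gamma(\bb_2-\bb_1')\,,\qquad\Omega=C-B\,.
\end{eqnarray}
The four-point function is the solution of a known two-channel problem
\cite{KTH,NSZZ,BGV}. In the singlet--octet basis,
\begin{equation}
\big\langle\Tr[t^aU]\,\Tr[t^aU']^*\big\rangle=3\sqrt2\,\big(e^{-H}\big)_{12}\,,
\qquad
H=\begin{pmatrix}A&-\Omega/\sqrt8\\-\Omega/\sqrt8&\;(7B+2C-A)/8\end{pmatrix}.
\label{H}
\end{equation}
Let $\lambda_-\le\lambda_+$ be the eigenvalues of $H$, and let
$E(a,b)=\int_0^1dt\,e^{-ta-(1-t)b}$. Then
$(e^{-H})_{12}=\Omega\,E(\lambda_-,\lambda_+)/\sqrt8$. With
${\bm\rho}=\bb-\bb'$ and ${\cal N}=3S_\perp/(2\pi\alpha_s)$ we obtain
\begin{equation}
W_{ij}={\cal N}\int\frac{d^2{\bm\rho}}{(2\pi)^2}\,e^{i\bq\cdot{\bm\rho}}
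\int dz\,d^2\br\,dz'd^2\br'\;\partial_i\Phi(z,r)\,\partial_j\Phi(z',r')\;
\Omega\,E(\lambda_-,\lambda_+)\,.
\label{WG}
\end{equation}
The exchange $\bb_1'\leftrightarrow\bb_2'$ reverses both $\Omega$ and
$\partial_j\Phi(z',r')$. We may thus symmetrize $E$ in $B\leftrightarrow C$,
after which its expansion $E=1-\frac12\Tr H+\dots$ becomes
\begin{equation}
E\to1-\tfrac7{16}A-\tfrac9{32}(B+C)+\dots
\label{expand}
\end{equation}
In this notation, $k_T$-factorization amounts to setting $E=1$ and replacing
$\Gamma$ by $1-e^{-\Gamma}$ inside $\Omega$.

We now compare the two integrated cross sections, for which ${\bm\rho}=0$. We
assume that $\Phi$ is concentrated at $z=\frac12$ and decreases with $r$, as it
does in the nonrelativistic limit. The function $\Gamma(r)$ is assumed only to
be increasing. Then $B=2\Gamma(|\br-\br'|/2)$ and $C=2\Gamma(|\br+\br'|/2)$.
Hence $\Omega$ has the sign of $\br\cdot\br'$, and $E$ is integrated with a
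non-negative weight. The kernel of $k_T$-factorization is
\begin{equation}
2\,(e^{-B/2}-e^{-C/2})=\Omega\,E(B/2,C/2)\,.
\end{equation}
Since $E$ is symmetric and decreases in each argument, it suffices to show
that $\lambda_+\ge\frac12\max(B,C)$ and $\lambda_-\ge\frac12\min(B,C)$.

The first inequality follows from $|\br\pm\br'|/2\le\max(r,r')$, which gives
$\frac12\max(B,C)\le A\le\lambda_+$. For the second we write $A=v+w$, $B=u+v$
and $C=u+w$. Here
\begin{equation}
u=\tfrac14\int d^2\bk\,\gamma(k)\,
\big|e^{i\bk\cdot\bb_1}+e^{i\bk\cdot\bb_2}
-e^{i\bk\cdot\bb_1'}-e^{i\bk\cdot\bb_2'}\big|^2\ge0\,,
\end{equation}
and permuting the points shows that $v,w\ge0$. We have $H=uH_u+vH_v+wH_w$ with
\begin{equation}
H_u=\begin{pmatrix}0&0\\0&\frac98\end{pmatrix},\qquad
H_v=\begin{pmatrix}1&\frac1{\sqrt8}\\\frac1{\sqrt8}&\frac34\end{pmatrix},\qquad
H_w=\begin{pmatrix}1&-\frac1{\sqrt8}\\-\frac1{\sqrt8}&\frac18\end{pmatrix}.
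\end{equation}
Let $v_0=\min(v,w)$ and $v_1=|v-w|$. Let $H_*=H_v$ if $v\ge w$, and $H_*=H_w$
otherwise. The condition $\max(B,C)\le2A$ reads $u\le3v_0+v_1$. We can
therefore split $u=u_0+u_1$ with $0\le u_0\le3v_0$ and $0\le u_1\le v_1$. Then
\begin{equation}
H-\tfrac12\min(B,C)={\rm diag}\Big(\frac{3v_0-u_0}2,\frac{3v_0+5u_0}8\Big)
+(v_1-u_1)H_*+u_1\big(H_*+H_u-\tfrac12\big)\,.
\end{equation}
All three terms are positive semidefinite. Under the stated assumptions we
have thus proved, to all orders in the density, that
\begin{equation}
\frac{d\sigma}{dy}\le\frac{d\sigma_{k_T}}{dy}\,.
\label{order}
\end{equation}

%----------------------------
\section{Analytical results}
\label{sec:res}
%----------------------------

We begin with the Golec-Biernat--W\"usthoff (GBW) amplitude \cite{GBW},
$\Gamma=Q_s^2r^2/4$. We take the usual uniform disc profile and neglect edge
effects. The term of $\overline W$ linear in the density is
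${\cal N}Q_s^2I_0^2$, where $I_0=I(\bq_1^2,0)$. We measure saturation effects
by the ratio $R$, and use a normalized average over dipoles:
\begin{equation}
R=\frac{\overline W}{{\cal N}Q_s^2I_0^2}\,,\qquad
\langle f\rangle_\Phi=-\frac1{2I_0}\int dz\,d^2\br\;r\,\partial_r\Phi\;f\,.
\end{equation}
For this amplitude $\Omega=Q_s^2\,\br\cdot\br'/2$. For a Gaussian target $R$
is therefore the average of $2\cos^2(\varphi-\varphi')\,E$ over both dipoles.
Equation~(\ref{expand}) involves the averages
$A\to\frac12Q_s^2\langle r^2\rangle_\Phi$ and
$B+C\to Q_s^2\langle(1-2z\bar z)r^2\rangle_\Phi$. In $k_T$-factorization,
$R_{k_T}$ is the average of $I^2/I_0^2$ with the weight
$\bq^2e^{-\bq^2/Q_s^2}d^2\bq$, for which the mean of $\bq^2$ is $2Q_s^2$.
Equation~(\ref{I}) gives
$I/I_0=1-\frac18\bq^2\langle(1-3z\bar z)r^2\rangle_\Phi+\dots$
For an arbitrary LF wave function we find
\begin{eqnarray}
R&=&1-\tfrac12Q_s^2\,\big\langle(1-\tfrac98z\bar z)\,r^2\big\rangle_\Phi+O(Q_s^4)\,,
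\nonumber\\
R_{k_T}&=&1-\tfrac12Q_s^2\,\big\langle(1-3z\bar z)\,r^2\big\rangle_\Phi+O(Q_s^4)\,.
\label{slope}
\end{eqnarray}
At $z=\frac12$ the full correction is $23/8$ times that of
$k_T$-factorization, whatever the radial wave function. Rescattering of the
pair is then a larger effect than the nonlinearity of the UGD.

In the nonrelativistic limit we can go to all orders in
$\tau=Q_s^2/(m_c^2+\bq_1^2/4)$. The dipole weight is
$\frac12\varepsilon^3r^2K_1(\varepsilon r)\,dr$, and its Laplace transform is
\begin{equation}
\langle e^{-\lambda\Gamma}\rangle_\Phi=f_2(\lambda\tau)\,,\qquad
f_n(x)=\int_0^\infty\frac{dt\;e^{-t}}{(1+xt)^n}\,.
\end{equation}
In terms of the exponential integral, $f_1=e^{1/x}E_1(1/x)/x$ and
$f_2=(1-f_1)/x$. The form factor is $I/I_0=1/(1+\bq^2/4\varepsilon^2)$, so
that
\begin{equation}
R_{k_T}=\int_0^\infty\frac{dt\;t\,e^{-t}}{(1+\tau t/4)^2}=1-\tau+\dots
\label{RkT}
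\end{equation}
The bound (\ref{bound}) states that
$R\le\langle\sqrt{h(N)/2\Gamma}\rangle_\Phi^2\le\langle h(N)/2\Gamma\rangle_\Phi$.
We insert
\begin{equation}
h(N)=-\tfrac23(1-e^{-\Gamma})+\tfrac76(1-e^{-2\Gamma})+\tfrac19(1-e^{-3\Gamma})
\end{equation}
and use $\langle(1-e^{-j\Gamma})/\Gamma\rangle_\Phi=jf_1(j\tau)$. Every target
with this dipole amplitude, Gaussian or not, then obeys
\begin{equation}
R\le-\tfrac13f_1(\tau)+\tfrac76f_1(2\tau)+\tfrac16f_1(3\tau)
=1-\tfrac52\tau+\dots
\label{Rmax}
\end{equation}
Equation~(\ref{RkT}) violates this bound already at first order in $\tau$.

For a Gaussian target we can enclose $R$ from both sides. At $z=z'=\frac12$ we
have $B+C=A$, and $H/A$ is an affine function of $\eta=\Omega/A\in[-1,1]$. Its
eigenvalues are $(\frac7{16},1)$ at $\eta=0$, $(0,\frac98)$ at $\eta=1$, and
$(\frac12,\frac54)$ at $\eta=-1$. We write $E=e^{-\Tr H/2}\sinh D/D$ with
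$D=(\lambda_+-\lambda_-)/2$. Here $D$ is the Euclidean norm of an affine
function of $\eta$, and $\ln(\sinh D/D)$ is increasing and convex. Thus $E$ is
convex in $\eta$ at fixed $A$. Its even part lies between its values at
$\eta=0$ and $|\eta|=1$. Denoting by $P[a,b]$ the mean of $f_2^2(\lambda\tau)$
over $a\le\lambda\le b$, we obtain
\begin{equation}
P[\tfrac7{16},1]\;\le\;R\;\le\;
\tfrac12P[0,\tfrac98]+\tfrac12P[\tfrac12,\tfrac54]\,.
\label{bracket}
\end{equation}
Both sides start as $1-\frac{23}8\tau$, in agreement with Eq.~(\ref{slope}).

\begin{table}
\caption{The ratio $R$ for the GBW disc and a nonrelativistic $\eta_c$. The
entries were evaluated by hand from the exponential integral, with Simpson's
rule for $P$. Bounds are rounded outwards.}
\label{tab}
\begin{tabular}{c|c|c|c}
\hline\hline
$\tau$ & $k_T$-factorization, Eq.~(\ref{RkT}) & Any target, Eq.~(\ref{Rmax})
& Gaussian target, Eq.~(\ref{bracket})\\
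\hline
$1/4$ & 0.80 & $\le0.68$ & 0.57--0.60\\
$1/2$ & 0.67 & $\le0.55$ & 0.39--0.44\\
$1$   & 0.51 & $\le0.41$ & 0.23--0.28\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab} compares the three results. The GBW fit with charm has
$Q_s^2=(4.1\cdot10^{-5}/x_2)^{0.277}\,{\rm GeV}^2$. For $m_c=1.5$~GeV and
small $\bq_1^2$, the LHCb range of $x_2$ corresponds to
$\tau\approx0.35$--$0.65$. At $\tau=\frac12$, $k_T$-factorization exceeds the
largest possible yield by more than $20\%$. It exceeds the Gaussian yield by
more than $50\%$.

We now turn to the $p_T$ spectrum, first for arbitrary $\gamma(k)$ and
$\psi$. The amplitude for sharing the momentum $\bq$ between the two quarks
as $\bq-\bk$ and $\bk$ is
\begin{equation}
{\bm G}_{\bk}=2\int dz\,(\bar z\bq-\bk)\,\tilde\Phi(z,\bar z\bq-\bk)\,,
\qquad{\bm G}_0=\bq\,I\,.
\end{equation}
The first-order term of Eq.~(\ref{WG}) is
$W^{(1)}_{ij}={\cal N}\gamma(q)\,G_0^iG_0^j$. By Eq.~(\ref{expand}), the
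second-order kernel is $-\frac7{16}A\Omega-\frac9{32}(C^2-B^2)$. A factor
$\Gamma(r)$ in the first term replaces ${\bm G}_0$ by
$\int d^2\bk\,\gamma(k)({\bm G}_0-{\bm G}_{\bk})$. For the second term we use
\begin{eqnarray}
C^2-B^2&=&4\Omega\int d^2\bk\,\gamma(k)
-\int d^2\bk_1d^2\bk_2\,\gamma(k_1)\gamma(k_2)\,Z\,Z'^*\,,\nonumber\\
Z&=&(e^{i\bk_1\cdot\bb_1}-e^{i\bk_1\cdot\bb_2})
(e^{i\bk_2\cdot\bb_1}+e^{i\bk_2\cdot\bb_2})\,.
\end{eqnarray}
The parts of $Z$ even and odd under $\bk_1\leftrightarrow\bk_2$ give
${\bm G}_0$ and ${\bm G}_{\bk}$, and they do not interfere. Hence
\begin{eqnarray}
W^{(2)}_{ij}={\cal N}\int d^2\bk\,\gamma(k)\,\Big\{
&&\tfrac9{32}\,\gamma(|\bq-\bk|)\,\big[G_0^iG_0^j+G_{\bk}^iG_{\bk}^j\big]
\nonumber\\
&&-\,\gamma(q)\big[2G_0^iG_0^j
-\tfrac7{16}(G_0^iG_{\bk}^j+G_{\bk}^iG_0^j)\big]\Big\}\,.
\label{W2}
\end{eqnarray}
In particular,
\begin{equation}
W^{(2)}_\perp=\frac{9{\cal N}}{8\bq^2}\int d^2\bk\,\gamma(k)\,\gamma(|\bq-\bk|)\,
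[\bq,\bk]^2\,\Big(\int dz\,\tilde\Phi(z,\bar z\bq-\bk)\Big)^2>0\,.
\end{equation}
At $\bp=0$ one has $\phi=\pi$. The integrand of Eq.~(\ref{kT}) then vanishes
for every UGD, whereas that of Eq.~(\ref{master}) is proportional to
$W_\perp$. As for pointlike particles, no redefinition of the UGD can
reproduce the full spectrum.

The integrals in Eq.~(\ref{W2}) can be done in the nonrelativistic limit for
the Coulomb tail $\gamma=\mu^2\theta(k-\Lambda)/(\pi k^4)$ of the
McLerran--Venugopalan model \cite{MV}. We neglect powers of $\Lambda$ and
define
\begin{equation}
\omega=\frac{4\varepsilon^2-\bq^2}{4\varepsilon^2+\bq^2}\,,\quad
L=\ln\frac{\bq^2}{\Lambda^2}\,,\quad\ell=-\ln(1-\omega^2)\,,\quad
\frac{\{W^{(2)}_\parallel+W^{(2)}_\perp,\;W^{(2)}_\perp\}}{W^{(1)}_\parallel}
=\frac{\mu^2}{\bq^2}\,\{d,\,d_\perp\}\,.
\end{equation}
In units $|\bq|=1$, let $t=(\bq-2\bk)^2$ and $\xi=(1-t)/(1+t)$. Then
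$g\equiv{\bm G}_{\bk}^2/{\bm G}_0^2=(1-\xi^2)/(1+\omega\xi)^2$. With the
cutoffs understood, we have
\begin{equation}
d=\tfrac9{32}\big(X[1]+X[g]\big)+\tfrac78Y\,,\qquad d_{k_T}=\tfrac12X[1]\,,
\label{d}
\end{equation}
\begin{equation}
X[f]=\int\frac{d^2\bk}{\pi\bk^4}\Big(\frac{f}{(\bq-\bk)^4}-2f\big|_{\bk=0}\Big),
\qquad
Y=\int\frac{d^2\bk}{\pi\bk^4}
\Big(\frac{{\bm G}_0\cdot{\bm G}_{\bk}}{{\bm G}_0^2}-1\Big).
\end{equation}
The Fourier transform of $\Gamma^2$, with
$\Gamma=\frac14\mu^2r^2[\ln(4/\Lambda^2r^2)+2-2\gamma_E]$, gives
$X[1]=8(L-1)$. Direct integration gives $X[\bk^2+(\bq-\bk)^2]=4(L-1)$, and
hence $X[t]=0$. The remainder $g-(1-\omega)-\omega t$ is $O(\xi^2)$ and
diverges only logarithmically. Integrating over the azimuth of $\bq-2\bk$, we
get
\begin{eqnarray}
X[g]&=&8(1-\omega)(L-1)+4\int_{\sqrt e\,\Lambda<|\xi|<1}
\frac{d\xi}{|\xi|^3}\,(1+\xi^2)(1+\xi)^2\,(g-1+\omega-\omega t)\,,\nonumber\\
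d_\perp&=&\frac98\int_{\Lambda/\sqrt e<|\xi|<1}\frac{d\xi}{|\xi|}\,(1+\xi)^2g\,.
\end{eqnarray}
The limits arise because $\xi\simeq2k\cos\theta$ near $\bk=0$, and the
averages of $\ln|2\cos\theta|$ with weights $\cos^2\theta$ and $\sin^2\theta$
are $+\frac12$ and $-\frac12$. In $Y$ we integrate over the azimuth of $\bk$
and set $x=2(1-\omega)\bk^2$:
\begin{equation}
Y=2\int_{2(1-\omega)\Lambda^2}^\infty\frac{dx}{x^2}
\Big(\omega-\frac{\omega+x}{\sqrt{1+2\omega x+x^2}}\Big)\,.
\end{equation}
The three integrals are elementary, with the results
\begin{eqnarray}
\tfrac14X[g]&=&(1-\omega)(1-3\omega)(L-1+\ell)
+\frac{(1-\omega)(3-\omega)}{\omega^4}\,\ell
-\frac{(1+\omega^2)(3-4\omega+2\omega^2)}{\omega^2}+2\omega\,,\nonumber\\
Y&=&-2(1-\omega^2)(L+\ell)+2\omega(1-\omega)\,,\nonumber\\
d_\perp&=&\frac98\Big[L+1+\ell+\frac{3-4\omega}{\omega^4}\,\ell
-\frac{3-4\omega+2\omega^2}{\omega^2}\Big]\,.
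\label{closed}
\end{eqnarray}
The poles at $\omega=0$ cancel. The pointlike limit $\omega\to1$ gives
$d=\frac94(L-1)$ and $d_\perp=\frac98L$. As a check, the same values follow
from expanding the Weizs\"acker--Williams correlator, which is proportional to
$(1-e^{-9\Gamma/4})\,\partial_i\partial_j\Gamma/\Gamma$.

For a nearly collinear projectile gluon, Eq.~(\ref{kT}) receives the relative
correction $(d-d_{k_T})\,\mu^2/p_T^2$. With $M=2m_c$,
Eqs.~(\ref{d}) and (\ref{closed}) give
\begin{equation}
d-d_{k_T}\simeq
\begin{cases}
-2.4\,L-2.2\,,&p_T=M\,,\\
\phantom{-}2.2\,L-8.3\,,&p_T=2M\,,\\
\phantom{-}4.5\,L-5.4\,,&p_T=3M\,.
\end{cases}
\end{equation}
For $\Lambda=M/10$, for example, the corrections are about $-13$, $+1.2$ and
$+2.8$ times $\mu^2/M^2$. At this order, rescattering depletes the spectrum
near $p_T=M$. It gives a much smaller enhancement at $p_T\approx6$--$9$~GeV,
where the measurement of Ref.~\cite{LHCb} begins.

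%----------------------------
\section{Conclusions}
\label{sec:concl}
%----------------------------

We have derived the $\eta_c(1S,2S)$ cross section to all orders in the target
field, for a general LF wave function and an off-shell projectile gluon. The
product of form factor and UGD in Ref.~\cite{BPSS} is replaced by two
structure functions. One of them has no counterpart in $k_T$-factorization.

The cross section depends on a four-point correlator, but its $p_T$ integral
is bounded by the dipole amplitude alone. The bound (\ref{bound}) is optimal
through the first nonlinear order. It can be used to test any approximation
to the correlator, and $k_T$-factorization with the GBW disc fails this test.
For Gaussian targets we have also obtained the ordering (\ref{order}), the
two-sided estimate (\ref{bracket}) and the double-scattering correction
(\ref{closed}). In these models the low-$p_T$ yield is considerably more
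sensitive to saturation than Eq.~(\ref{kT}) indicates, which strengthens the
case for the measurement proposed in Ref.~\cite{BPSS}.

Our results hold at leading order in $\alpha_s$, in the eikonal and
color-singlet approximations. They do not include Sudakov radiation or
feed-down. The quoted numbers refer to analytic models of the target, and not
to the UGDs used in Ref.~\cite{BPSS}. A comparison with data requires a
numerical evaluation of Eq.~(\ref{master}) with evolved dipole amplitudes,
which we have not carried out.

\begin{thebibliography}{99}
\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb), Eur. Phys. J. C {\bf 75}, 311 (2015).
\bibitem{BPSS} I.~Babiarz, R.~Pasechnik, W.~Sch\"afer and A.~Szczurek,
arXiv:1911.03403.
\bibitem{FF} I.~Babiarz, V.~P.~Gon\c{c}alves, R.~Pasechnik, W.~Sch\"afer and
A.~Szczurek, arXiv:1908.07802.
\bibitem{LNO} J.-P.~Lansberg, M.~Nefedov and M.~A.~Ozcelik, arXiv:2112.06789.
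\bibitem{NNLO} A.~Huss, S.~P.~Mandal, M.~Marcoli and M.~A.~Ozcelik,
arXiv:2612.00159.
\bibitem{NLOIF} M.~Fucilla, J.-P.~Lansberg, M.~Nefedov, L.~Szymanowski and
S.~Wallon, arXiv:2601.04142.
\bibitem{NSZZ} N.~N.~Nikolaev, W.~Sch\"afer, B.~G.~Zakharov and V.~R.~Zoller,
JETP {\bf 97}, 441 (2003).
\bibitem{BGV} J.-P.~Blaizot, F.~Gelis and R.~Venugopalan,
Nucl. Phys. A {\bf 743}, 57 (2004).
\bibitem{KTH} B.~Kopeliovich, A.~Tarasov and J.~H\"ufner, arXiv:hep-ph/0104256.
\bibitem{KMV} Z.-B.~Kang, Y.-Q.~Ma and R.~Venugopalan, arXiv:1309.7337.
\bibitem{DKLMT} F.~Dominguez, D.~E.~Kharzeev, E.~M.~Levin, A.~H.~Mueller and
K.~Tuchin, Phys. Lett. B {\bf 710}, 182 (2012).
\bibitem{CKSV} V.~Cheung, Z.-B.~Kang, F.~Salazar and R.~Vogt, arXiv:2409.04080.
\bibitem{GLM} P.~Gimeno-Estivill, T.~Lappi and H.~M\"antysaari, arXiv:2409.01791.
\bibitem{HL} Z.-G.~He and H.-Y.~Liu, arXiv:2610.24527.
\bibitem{DS} A.~Dumitru and T.~Stebel, arXiv:1903.07660.
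\bibitem{point} F.~Fillion-Gourdeau and S.~Jeon, arXiv:0808.2154;
P.~Sun, B.-W.~Xiao and F.~Yuan, Phys. Rev. D {\bf 84}, 094005 (2011);
A.~Sch\"afer and J.~Zhou, Phys. Rev. D {\bf 85}, 114004 (2012);
D.~Boer and C.~Pisano, Phys. Rev. D {\bf 86}, 094007 (2012).
\bibitem{odd} T.~Lappi, A.~Ramnath, K.~Rummukainen and H.~Weigert,
arXiv:1606.00551; M.~Roa, M.~Siddikov, Y.~Gentile and I.~Zemlyakov,
arXiv:2603.02394.
\bibitem{GBW} K.~Golec-Biernat and M.~W\"usthoff,
Phys. Rev. D {\bf 59}, 014017 (1998).
\bibitem{MV} L.~D.~McLerran and R.~Venugopalan,
Phys. Rev. D {\bf 49}, 2233 (1994).
\end{thebibliography}

\end{document}
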